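\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\db}{\boldsymbol{\delta}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Zh}{\widehat{\mathbf{Z}}}
\newcommand{\Nor}{\mathrm{Nor}^{n\times n}_{\mathcal C}}

\title{Zero-free matrix models and summable genus expansions\\ for weighted double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

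\begin{document}
\maketitle

\begin{abstract}
The matrix integral of Harnad and Runov for quantum weighted single Hurwitz numbers is extended to double Hurwitz numbers, and to all weights whose row content products grow at most exponentially. For analytic weights, the integral is shown to have no zeros in a complex domain of external fields that stays fixed in the large $n$ limit. There its logarithm has an expansion to all orders in the genus, with connected Hurwitz numbers as coefficients and an explicit factorial bound on the remainder. For quantum weights with real $q$, the expansion is Borel summable, and its sum is the logarithm of the matrix integral.
\end{abstract}

\section{Introduction}

A Hurwitz number counts the $N$-sheeted coverings of the sphere with prescribed branching or, by monodromy, the factorizations of the identity in $S_N$ with prescribed cycle types. Weighted Hurwitz numbers are sums of such counts, with weights read off from a power series $G(z)$. They are the coefficients of $\tau$-functions of hypergeometric type \cite{OS,Ok,GH1,GH2,HO}, in which a parameter $\beta$ records the genus of the covering.

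Many of these $\tau$-functions can be written as matrix integrals. This is known for \emph{simple} \cite{BEMS}, \emph{monotone} \cite{GGN1} and \emph{polynomially weighted} \cite{AC} Hurwitz numbers. There are formal multi-matrix models when $G$ is a rational function times an exponential \cite{Al2}, and formal normal matrix models for general $G$ \cite{OSh,Al1}. For single Hurwitz numbers, convergent $n\times n$ integrals of Br\'ezin-Hikami type were found by Bertola and Harnad \cite{BH} for rational $G$, and by Harnad and Runov \cite{HR} for the \emph{quantum} weight
\begin{equation}
H_q(z)=\prod_{m\ge0}(1-q^mz)^{-1}
\end{equation}
with $\beta<0$.

Such an identity does not imply that the integral has a genus expansion. The genus series diverges. The $\tau$-function involves the values $G(j\beta)$ far outside the disc in which $G$ is given by its Taylor series. The measure is complex, so the integral may vanish. For $G=H_0$ and $\beta=-1/n$, the $\tau$-functions are the Harish-Chandra-Itzykson-Zuber (HCIZ) and Br\'ezin-Gross-Witten (BGW) integrals, and the existence of the expansion was a long-standing conjecture. It was treated for real fields by Guionnet and Novak \cite{GN}, and for complex fields by Novak \cite{N1,N2}, whose work is the closest to the analytic part of this paper. The main theorem of \cite{N1} gives an error $o(n^{2-2g})$ after each fixed genus $g$. For $H_q$ with $q\neq0$, and for general analytic weights, we know only of results on the formal genus series, such as those connected with topological recursion \cite{ACEH,BDKS}.

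Our main result (Theorem \ref{main}) strengthens that of \cite{HR} in three ways. First, it gives normalized matrix integrals $\Zh_1$ and $\Zh_2$ for the single and \emph{double} Hurwitz $\tau$-functions, under a growth condition alone. For $G=H_q$ this allows every complex $|q|<1$ and almost every complex $\beta$. The double integral has the form
\begin{equation}
\Zh_2\ \propto\ \int_{U(n)}dV\int_{\Nor}d\mu_0(M)\,\det A(M)\,e^{\tr(\ln X+V\ln\tilde X\,V^\dagger)M}.
\end{equation}
Second, for small complex external matrices $X,\tilde X$, these integrals do not vanish, and
\begin{equation}\label{introbound}
\Big|\beta^2\log\Zh-\sum_{g<k}\beta^{2g}F_g\Big|\le(2k)!\,(8B|\beta|)^{2k}\qquad\text{for all }k\ge0 .
\end{equation}
Here $F_g$ generates the connected weighted Hurwitz numbers of genus $g$, and $B$ is a bound on the weight. The allowed size of $X,\tilde X$ depends only on $B$ and on a bound for $n|\beta|$. For example, one may take $G=H_q$, $0\le q<1$, $\beta=-1/n$ and $B=e^{11/(1-q)}$. Truncating at $k$ proportional to $1/|\beta|$ leaves an exponentially small error. Third, for $G=H_q$ with $q$ real and $|\Im(1/\beta)|>1$, the function $\beta^2\log\Zh$ is exactly the Borel sum of the genus series.

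The first statement is an elementary extension of the computations in \cite{BH,HR}. The substance of the paper lies in the other two. Their proof uses Hurwitz theory only in degrees $N\le c/|\beta|$. In that range it bounds the Taylor coefficients of the resolvent of an operator whose determinant is the $\tau$-function. The Schwarz lemma then shows that the truncated resolvent is an approximate inverse on a disc independent of $\beta$.

Section \ref{gen} fixes the notation for Hurwitz numbers and $\tau$-functions and specifies the admissible weights. Section \ref{kernels} supplies the Mellin-Barnes kernels $A$. In Section \ref{fredholm} the genus expansion of the $\tau$-function is proved, and both its growth hypothesis and its factorial remainder are shown to be unavoidable. These results are combined in Section \ref{MM}. Three auxiliary lemmas are proved in Appendix \ref{app}.

\section{Generating functions for weighted Hurwitz numbers}\label{gen}

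\subsection{Connected weighted double Hurwitz numbers}

Let $G(z)=\sum_{k\ge0}G_kz^k$, with $G_0=1$, be a weight generating function. We use the description of weighted Hurwitz numbers by monotone paths \cite{GGN1,GH1,GH2}.

\begin{definition}[Combinatorial]\label{defH}
Let $\mu,\nu$ be partitions of $N\ge1$, let $g\ge0$, and put $d=2g-2+\ell(\mu)+\ell(\nu)$. Consider the tuples $(\omega,(a_1\,b_1),\dots,(a_d\,b_d))$ in $S_N$ that generate a transitive subgroup, in which $\omega$ has cycle type $\mu$, the product of all entries has cycle type $\nu$, and
\[
a_i<b_i,\qquad b_1\le\dots\le b_d .
\]
Give such a tuple the weight $\prod_bG_{k_b}$, where $k_b=\#\{i:b_i=b\}$. Then $H^G_g(\mu,\nu)$ is the total weight divided by $N!$.
\end{definition}

The single numbers are those with $\nu=(1^N)$. For $G=H_q$ they are the connected versions of the weighted counts of coverings in \cite{HR}; see \cite{GH2} for the equivalence.

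For a sequence $\ub=(u_1,u_2,\dots)$ write $u_\mu=\prod_iu_{\mu_i}$ and $\|\ub\|=\sup_k|u_k|$. Put $\db=(1,0,0,\dots)$ and $\mathbf 1=(1,1,1,\dots)$. The \emph{genus $g$ free energy} is
\begin{equation}\label{Fg}
F_g(\gamma;\ub,\vb)=\sum_{N\ge1}\gamma^NF_{g,N},\qquad F_{g,N}=\sum_{|\mu|=|\nu|=N}H^G_g(\mu,\nu)\,u_\mu v_\nu .
\end{equation}
In the monotone case $G=H_0$, the convergence of these series at fixed genus was proved in \cite{GGN2}. We need a bound that is uniform in the genus. It is proved in Appendix \ref{app}.

\begin{lemma}\label{hurwitzbound}
Let $B\ge2$ and $\Lambda=800B^2$. If $|G_k|\le B^k$ for all $k$, then for all $g\ge0$ and $N\ge1$,
\begin{equation}\label{Hbound}
\sum_{|\mu|=|\nu|=N}|H_g^G(\mu,\nu)|\le\Lambda^N(4BN)^{2g}.
\end{equation}
If instead $G_k\ge1$ for all $k$, then $H^G_g\big((1^{g+1}),(1^{g+1})\big)\ge2^{-g}(g!)^2$.
\end{lemma}

\subsection{Hypergeometric $\tau$-functions}

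Let $s_\lambda(\pb)$ denote the Schur function as a polynomial in the power sums $\pb=(p_1,p_2,\dots)$. To a sequence $(r_j)$ and a number $\beta\ne0$ we attach the series
\begin{equation}\label{tau}
\tau(\gamma;\ub,\vb)=\sum_\lambda\gamma^{|\lambda|}\,r_\lambda\,s_\lambda(\ub/\beta)\,s_\lambda(\vb/\beta),\qquad r_\lambda=\prod_{(i,j)\in\lambda}r_{j-i},
\end{equation}
and write
\begin{equation}\label{Phi}
\log\tau(\gamma;\ub,\vb)=\sum_{N\ge1}\Phi_N(\ub,\vb)\,\gamma^N .
\end{equation}
This series fixes the branch of the logarithm throughout. Two known facts will be used.

\begin{theorem}[\cite{GH1,GH2,HO}]\label{formal}
If $r_j=G(j\beta)$, then $\Phi_N=\sum_{g\ge0}\beta^{2g-2}F_{g,N}$ as a formal Laurent series in $\beta$.
\end{theorem}

Without the transitivity condition, the corresponding statement for $\tau$ comes from expanding $\prod_bG(\beta\mathcal J_b)$, where $\mathcal J_b=\sum_{a<b}(a\,b)$ are the Jucys-Murphy elements. The logarithm selects the transitive tuples, since a monotone tuple is determined by its restrictions to the orbits and its weight is the product of their weights.

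\begin{theorem}[Toda equation \cite{UT,OS}]\label{toda}
For any sequence $(r_j)$, the formal series $\tau^{[k]}=\sum_\lambda\big(\prod_{(i,j)\in\lambda}r_{k+j-i}\big)s_\lambda(\pb)s_\lambda(\pb')$ satisfy
\[
\frac{\partial^2\log\tau^{[k]}}{\partial p_1\,\partial p_1'}=r_k\,\frac{\tau^{[k+1]}\tau^{[k-1]}}{(\tau^{[k]})^2}.
\]
\end{theorem}

For $X=\diag(x_1,\dots,x_n)$ put $[X]=(\tr X,\tr X^2,\dots)$ and $\|X\|=\max_i|x_i|$. The single and double Hurwitz $\tau$-functions of matrix argument are
\begin{equation}\label{tau12}
\tau_1(X)=\tau(1;\beta[X],\db),\qquad\tau_2(X,\tilde X)=\tau(1;\beta[X],\beta[\tilde X]).
\end{equation}
Only partitions with at most $n$ rows contribute, so these depend only on the $r_j$ with $j>-n$. For $r_j=H_q(j\beta)$, the function $\tau_1$ is that of \cite{HR}, up to a rescaling of $X$.

\subsection{Admissible weights}

\begin{definition}[Admissibility]\label{adm}
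Let $B\ge2$, $0<|\beta|\le1$ and $1\le n\le\infty$. A sequence $(r_j)_{j>-n}$ is \emph{$B$-admissible} for $(G,\beta)$ if
\begin{enumerate}
\item[(A1)] $|G_k|\le B^k$ for all $k$, and $r_j=G(j\beta)$ whenever $j>-n$ and $|j\beta|\le1/(2B)$;
\item[(A2)] $|r_1\cdots r_j|\le B^j$ for $j\ge1$, and $|r_{-1}\cdots r_{-j}|\le B^j$ for $1\le j<n$.
\end{enumerate}
\end{definition}

\begin{remark}\label{extend}
A $B$-admissible sequence with $n<\infty$ extends to one with $n=\infty$. For $j\le-n$, put $r_j=G(j\beta)$ if $|j\beta|\le1/(2B)$, and $r_j=0$ otherwise. Condition (A2) persists because $|G(z)|\le2$ for $|z|\le1/(2B)$.
\end{remark}

Any $G$ that is holomorphic at $0$ and bounded on the points $j\beta$, $j>-n$, gives an admissible sequence. For instance, the simple Hurwitz weight $G=e^z$ does so when $\Re\beta\le0$, with $B=\max(2,e^{n|\beta|})$. A product of a $B$-admissible and a $B'$-admissible sequence is $BB'$-admissible. Any $G$ holomorphic at $0$ becomes admissible, for large $B$, on setting $r_j=0$ for $|j\beta|>1/(2B)$.

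For the quantum weight, infinitely many poles may lie close to the points $j\beta$. The next lemma, also proved in Appendix \ref{app}, requires only an exponentially small separation.

\begin{lemma}\label{quantum}
Let $q\in\mathbb C$, $|q|<1$, $B_q=e^{11/(1-|q|)}$ and $r_j=H_q(j\beta)$. Suppose that $0<|\beta|\le1$ and
\begin{equation}\label{Q}
|a-j|\ge e^{-|a|}\quad\text{for every pole $a$ of $z\mapsto H_q(\beta z)$ and every integer $j>-n$.}
\end{equation}
Then $(r_j)_{j>-n}$ is $B_q$-admissible. Condition \eqref{Q} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $0\le q<1$ and $-1/n\le\beta<0$;
\item[(b)] $q$ is real and $|\Im(1/\beta)|\ge1$, for any $n\le\infty$;
\item[(c)] $1/|\beta|\notin\mathcal E_q$, for any $n\le\infty$, where $\mathcal E_q$ is a set whose intersection with $[t,\infty)$ has Lebesgue measure at most $4e^{-t}/(1-|q|)$ for all $t\ge0$.
\end{enumerate}
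Moreover $|r_1\cdots r_j|^{1/j}\to0$ as $j\to\infty$, both under \eqref{Q} and for almost every $\beta\in\mathbb C$.
\end{lemma}

\section{Mellin-Barnes kernels}\label{kernels}

Fix $n<\infty$ and put $\rho_l=\prod_{j=1}^lr_{j-n}$ for $l\ge0$. In this section we assume only that
\begin{equation}\label{growth}
r_j\ne0\quad(-n<j\le0),\qquad\sigma:=\limsup_{l\to\infty}|\rho_l|^{1/l}<\infty .
\end{equation}
Let $\Sigma=\{\zeta:\Re\zeta\ge-\frac12,\ |\Im\zeta|\le\frac12\}$, and let $\mathcal C$ be its boundary, oriented counterclockwise.

\begin{definition}[Kernel]
A \emph{kernel} for $(r_j)$ is a function $A$, meromorphic near $\Sigma$, with two properties. Its only singularities in $\Sigma$ are at most simple poles at $l=0,1,2,\dots$, with residues $\rho_l$. For each $\sigma'>\sigma$, it is $O(\sigma'^{\,\Re\zeta})$ on the points of $\Sigma$ at distance at least $\frac12$ from $\mathbb Z$.
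\end{definition}

Given a kernel and a value of $\log\beta$, we put
\begin{equation}
A_1(\zeta)=\frac{\beta^{-\zeta}A(\zeta)}{\Gamma(1+\zeta)} .
\end{equation}
The following lemma, proved in Appendix \ref{app}, provides the kernels.

\begin{lemma}\label{kernel}
Under \eqref{growth}, the series $\sum_{l\ge0}\rho_l\,e^{-(\zeta-l)^2}/(\zeta-l)$ is a kernel. If $0<q<1$, $\beta<0$, and $r_j=H_q(j\beta)$ is finite for $j>-n$, then $\sigma=0$ and another kernel is
\begin{equation}\label{gammakernel}
A(\zeta)=\frac{\pi e^{i\pi\zeta}}{\sin\pi\zeta}\,\Pi(\zeta),\qquad
\Pi(\zeta)=\prod_{m\ge0}\frac{\alpha_m^{\zeta}\,\Gamma(\alpha_m+1-n)}{\Gamma(\alpha_m+1-n+\zeta)},\qquad\alpha_m=-\frac1{\beta q^m}.
\end{equation}
\end{lemma}

\begin{remark}\label{HRkernel}
For \eqref{gammakernel} and $\log\beta=\log|\beta|+i\pi$, the reflection formula gives $A_1(\zeta)=-|\beta|^{-\zeta}\Gamma(-\zeta)\Pi(\zeta)$. This is a constant multiple of $|\beta|^{-\zeta}A_{H_q,n}(\zeta+1-n)$, where $A_{H_q,n}$ is the function that defines the measure in \cite{HR}.
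\end{remark}

\section{The $\tau$-function as a Fredholm determinant}\label{fredholm}

This section concerns the full series \eqref{tau}, with two infinite sets of complex flow parameters.

\begin{theorem}\label{expansion}
For every $B\ge2$ there is an $\epsilon=\epsilon(B)\in(0,1/B)$ with the following property. Let $(r_j)_{j\in\mathbb Z}$ be $B$-admissible for $(G,\beta)$, and let $\|\ub\|,\|\vb\|\le1$ and $|\gamma|\le\epsilon$. Then the series \eqref{Fg}, \eqref{tau} and \eqref{Phi} converge absolutely, $\tau\ne0$, and
\begin{equation}\label{gevrey}
\Big|\beta^2\log\tau(\gamma;\ub,\vb)-\sum_{g<k}\beta^{2g}F_g(\gamma;\ub,\vb)\Big|\le(2k)!\,(8B|\beta|)^{2k}\qquad\text{for all }k\ge0 .
\end{equation}
\end{theorem}

For the proof, put
\begin{equation}
\hbar=|\beta|,\qquad N_0=\Big\lfloor\frac1{8B\hbar}\Big\rfloor .
\end{equation}
Following the terminology of \cite{N1}, we call the degrees $N\le N_0$ \emph{stable}. We call a quantity \emph{moderate} if it is bounded by $C^{N_0+1}$, with $C\ge1$ depending only on $B$. Since $1/\hbar<8B(N_0+1)$, the number $c^{1/\hbar}$ is moderate for each fixed $c$. So is a product of a fixed number of moderate quantities, and a sum of at most $(N_0+1)^3$ uniformly moderate ones.

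\subsection{The determinantal formula}

Let $h_k$ and $e_k$ be the complete and elementary symmetric functions evaluated at $\pb=\ub/\beta$. Their generating series are $h(x)=\exp\sum_kp_kx^k/k$ and $e(x)=1/h(-x)$. Both are dominated coefficientwise by $(1-x)^{-1/\hbar}$. In Frobenius notation the hook Schur functions are $s_{(a|b)}=\sum_{k=0}^b(-1)^kh_{a+1+k}e_{b-k}$, so $|s_{(a|b)}|$ is at most the coefficient of $x^{a+b+1}$ in $(1-x)^{-2/\hbar}$. Evaluating the majorants at $x=\frac12$ gives
\begin{equation}\label{hooks}
|h_k|,\ |e_k|\le2^{1/\hbar}2^k,\qquad|s_{(a|b)}(\ub/\beta)|\le4^{1/\hbar}2^{a+b+1}.
\end{equation}
Define matrices with indices $a,b\ge0$ by
\begin{equation}
S_{ab}=4^{-(a+b+1)}s_{(a|b)}(\ub/\beta),\qquad
T_{ab}=(4\gamma)^{a+b+1}\Big(\prod_{j=-b}^ar_j\Big)s_{(a|b)}(\vb/\beta).
\end{equation}
Let $\gamma_0=1/(16B)$. By \eqref{hooks}, (A2) and $r_0=1$, both entries are at most $4^{1/\hbar}2^{-(a+b+1)}$ in modulus when $|\gamma|\le\gamma_0$. Hence $S$ and $T$ have Hilbert-Schmidt norm at most $4^{1/\hbar}$ on $\ell^2$. The operator $K(\gamma)=TS^t$ is of trace class, depends holomorphically on $\gamma$ for $|\gamma|<2\gamma_0$, and satisfies
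\begin{equation}\label{Knorm}
\|K(\gamma)\|_1\le16^{1/\hbar}\qquad(|\gamma|\le\gamma_0).
\end{equation}

The Fredholm expansion \cite{Si} and the Cauchy-Binet formula give
\[
\det(1+K)=\sum_{I,I'}\det T_{II'}\det S_{II'},
\]
summed over pairs of finite subsets of $\mathbb Z_{\ge0}$ of equal size. The sum converges absolutely by the Cauchy-Schwarz inequality, since $\sum|\det T_{II'}|^2=\det(1+TT^*)$, and likewise for $S$. The pairs $(I,I')$ are the Frobenius coordinates of the partitions $\lambda$. By Giambelli's formula $s_\lambda=\det(s_{(a_i|b_j)})$, the corresponding term is that of \eqref{tau}. Thus
\begin{equation}\label{det}
\tau(\gamma;\ub,\vb)=\det(1+K(\gamma)).
\end{equation}
This is the standard expression of a $\tau$-function in affine coordinates \cite{HB}. The same argument proves \eqref{det} for any bounded sequence $\ub$.

\subsection{The resolvent in stable degrees}

For $\gamma$ near $0$ define
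\begin{equation}
R(\gamma)=(1+K)^{-1}T=T-TS^tT+\cdots=\sum_{N\ge1}R^{(N)}\gamma^N ,
\end{equation}
so that $(1+K)^{-1}=1-RS^t$. Each term of the Neumann series begins and ends with $T$, and $T_{ab}$ is a multiple of $\gamma^{a+b+1}$. Therefore $R^{(N)}_{ab}=0$ unless $a+b<N$.

Termwise estimates of the Neumann series give only $|R^{(N)}_{ab}|\le C^{N/\hbar}$. The key point is that much more is true.

\begin{lemma}\label{resolvent}
The entries $R_{ab}^{(N)}$ with $N\le N_0$ are uniformly moderate.
\end{lemma}

\begin{proof}
For $|\xi|,|\eta|\le1$ let $u_k'=u_k+\beta\big(\xi^k-(-\eta)^k\big)$, and expand
\begin{equation}
\frac{\tau(\gamma;\ub',\vb)}{\tau(\gamma;\ub,\vb)}=1+\sum_{N\ge1}\Psi_N(\xi,\eta)\gamma^N .
\end{equation}
We first bound $\Psi_N$ and then express $R^{(N)}$ through it.

\emph{Step 1.} The coefficient $\Phi_N$ is a polynomial in $\beta^{-1}$ and the $r_j$ with $|j|<N$. For $N\le N_0$ these $r_j$ equal $G(j\beta)$ and are given by convergent Taylor series. So the formal identity of Theorem \ref{formal} holds numerically:
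\begin{equation}\label{stable}
\Phi_N=\sum_{g\ge0}\beta^{2g-2}F_{g,N}\qquad(N\le N_0).
\end{equation}
For $|\mu|=N$ we have $|u'_\mu-u_\mu|\le(1+2\hbar)^N-1\le3^N\hbar$, by convexity in $\hbar\in[0,1]$. Since $4BN\hbar\le\frac12$, Lemma \ref{hurwitzbound} gives
\[
|\Phi_N(\ub',\vb)-\Phi_N(\ub,\vb)|\le2(3\Lambda)^N/\hbar\qquad(N\le N_0).
\]
The polynomial $\sum_{N\le N_0}\big(\Phi_N(\ub',\vb)-\Phi_N(\ub,\vb)\big)\gamma^N$ is therefore bounded by $1/\hbar$ on $|\gamma|\le1/(9\Lambda)$. Its exponential has Taylor coefficients $\Psi_N$ for $1\le N\le N_0$. By Cauchy's estimate,
\begin{equation}\label{Psibound}
|\Psi_N(\xi,\eta)|\le e^{1/\hbar}(9\Lambda)^N\qquad(N\le N_0),
\end{equation}
which is moderate.

\emph{Step 2.} The hook Schur functions have the generating series \cite[I.3]{Mac}
\[
\sum_{a,b\ge0}s_{(a|b)}x^ay^b=\frac{h(x)e(y)-1}{x+y}.
\]
Replacing $\ub$ by $\ub'$ multiplies $h(x)e(y)$ by
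\[
\frac{(1+\eta x)(1+\xi y)}{(1-\xi x)(1-\eta y)}=1+\frac{(\xi+\eta)(x+y)}{(1-\xi x)(1-\eta y)} .
\]
It thus replaces $S$ by $S+(\xi+\eta)\phi\psi^t$, where
\[
\phi_a=4^{-a-1}\sum_{i\le a}h_{a-i}\xi^i,\qquad\psi_b=4^{-b}\sum_{j\le b}e_{b-j}\eta^j .
\]
These vectors lie in $\ell^2$ by \eqref{hooks}. The perturbation has rank one, so \eqref{det} gives, for $\gamma$ near $0$,
\[
\frac{\tau(\gamma;\ub',\vb)}{\tau(\gamma;\ub,\vb)}=1+(\xi+\eta)\,\phi^tR(\gamma)\psi .
\]
In other words,
\begin{equation}\label{Qij}
\Psi_N=(\xi+\eta)\sum_{i+j<N}Q_{ij}\xi^i\eta^j,\qquad
Q_{ij}=\sum_{a\ge i,\ b\ge j}4^{-(a+b+1)}h_{a-i}\,e_{b-j}\,R^{(N)}_{ab}.
\end{equation}

\emph{Step 3.} On the torus $|\xi|=1$, $|\eta|=\frac12$ we have $|\xi+\eta|\ge\frac12$. Hence \eqref{Psibound} and Cauchy's estimate give $|Q_{ij}|\le2^{j+1}e^{1/\hbar}(9\Lambda)^N$, which is moderate. Since $h(x)e(-x)=1$, the finite triangular system \eqref{Qij} has the solution
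\[
R^{(N)}_{ab}=4^{a+b+1}\sum_{\substack{i\ge a,\ j\ge b\\ i+j<N}}(-1)^{i-a+j-b}\,e_{i-a}\,h_{j-b}\,Q_{ij}.
\]
All indices here are less than $N_0$. By \eqref{hooks} every factor is moderate, and there are at most $N_0^2$ terms.
\end{proof}

\subsection{Absence of zeros and the genus expansion}

\begin{proof}[Proof of Theorem \ref{expansion}]
Let
\[
P(\gamma)=1-\sum_{N\le N_0}\gamma^NR^{(N)}S^t,\qquad E(\gamma)=(1+K(\gamma))P(\gamma)-1 .
\]
Since $P$ is the Taylor polynomial of $(1+K)^{-1}$ of order $N_0$, the function $E$ vanishes to order $N_0+1$ at $\gamma=0$. By Lemma \ref{resolvent} and \eqref{Knorm}, there is a $C\ge1$, depending only on $B$, such that the operator norms of $P$ and $E$ are at most $C^{N_0+1}$ on $|\gamma|\le\gamma_0$. The Schwarz lemma, applied to the matrix elements of $E$, gives
\begin{equation}
\|E(\gamma)\|\le\big(C|\gamma|/\gamma_0\big)^{N_0+1}\le\tfrac12\qquad\text{for }|\gamma|\le\gamma_1:=\frac{\gamma_0}{2C}.
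\end{equation}
The radius $\gamma_1$ depends only on $B$.

On this disc $(1+K)P$ is invertible, so $1+K$ is surjective. As $K$ is compact, $1+K$ is invertible, and $\tau\ne0$ by \eqref{det}. Moreover $(1+K)^{-1}=P(1+E)^{-1}$ has moderate norm. The trace norm of $\partial_\gamma K$ is moderate on $|\gamma|\le\gamma_0/2$, by \eqref{Knorm} and Cauchy's estimate. Hence
\[
\sum_{N\ge1}N\Phi_N\gamma^{N-1}=\tr\big((1+K)^{-1}\partial_\gamma K\big)
\]
is bounded on $|\gamma|\le\gamma_1$ by $C_1^{N_0+1}$, with $C_1\ge1$ depending only on $B$. This controls all the unstable coefficients:
\begin{equation}\label{unstable}
|\Phi_N|\le C_1^{N_0+1}\gamma_1^{-N}\le C_2^N\qquad(N>N_0),\qquad C_2:=\max(C_1/\gamma_1,\Lambda).
\end{equation}

Put $t=8BN\hbar$. Lemma \ref{hurwitzbound} says that $|\beta^{2g}F_{g,N}|\le\Lambda^N(t/2)^{2g}$. We claim that, for all $N\ge1$ and $k\ge0$,
\begin{equation}\label{coeff}
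\Big|\beta^2\Phi_N-\sum_{g<k}\beta^{2g}F_{g,N}\Big|\le3\,C_2^N\,t^{2k}.
\end{equation}
If $N\le N_0$, then $t\le1$, and by \eqref{stable} the left side is at most $\Lambda^N\sum_{g\ge k}(t/2)^{2g}\le\frac43\Lambda^Nt^{2k}$. If $N>N_0$, then $t>1$, and by \eqref{unstable} it is at most $C_2^N+\frac43\Lambda^Nt^{2k}$. This proves \eqref{coeff}.

Take $\epsilon=1/(4eC_2)$, which is less than both $\gamma_1$ and $1/\Lambda$. Multiply \eqref{coeff} by $|\gamma|^N$, use $N^{2k}\le(2k)!\,e^N$, and sum over $N$. Since $\sum_{N\ge1}3\cdot4^{-N}=1$, the result is \eqref{gevrey}.
\end{proof}

\subsection{Borel summation and sharpness}

We use the Nevanlinna-Sokal theorem \cite{So}. Let $f$ be holomorphic in the disc $\Re(1/w)>1$, and suppose that there
\[
\Big|f(w)-\sum_{j<k}a_jw^j\Big|\le c_1c_2^k\,k!\,|w|^k\qquad\text{for all }k\ge0 .
\]
Then $\sum_ja_jt^j/j!$ converges near $0$ and continues analytically to a function $\mathcal B(t)$ on a neighbourhood of $[0,\infty)$. Throughout the disc, $f(w)=w^{-1}\int_0^\infty e^{-t/w}\mathcal B(t)\,dt$, and the integral converges absolutely.

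\begin{corollary}\label{borel}
Let $G=H_q$ with $-1<q<1$, and let $\|\ub\|,\|\vb\|\le1$ and $|\gamma|\le\epsilon(B_q)$. Then
\begin{equation}\label{Bt}
\mathcal B(t)=\sum_{g\ge0}(-1)^gF_g\,\frac{t^{2g}}{(2g)!}
\end{equation}
converges near $0$ and continues analytically along $[0,\infty)$. If $r_j=H_q(j\beta)$, where $\beta=\pm iw$ and $\Re(1/w)>1$, then
\begin{equation}\label{laplace}
\beta^2\log\tau=\frac1w\int_0^\infty e^{-t/w}\,\mathcal B(t)\,dt .
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{quantum}(b), Theorem \ref{expansion} applies with $B=B_q$ on the whole disc. Each $\Phi_N$ is holomorphic in $w$ there, and $\sum_N\beta^2\Phi_N\gamma^N$ converges uniformly by \eqref{coeff} with $k=0$. So $f(w)=\beta^2\log\tau$ is holomorphic. Inequality \eqref{gevrey} is the required estimate at even orders. The remainder at the odd order $2k-1$ equals that at order $2k$. Since $|w|<1$ and $2k\le2^{2k-1}$, the estimate holds at all orders with $c_1=8B_q$ and $c_2=16B_q$.
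\end{proof}

\begin{remark}[The growth condition is necessary]
Let $0<|\beta|\le1$ and $r_0=1$. Suppose that, for some $\epsilon\le1$, the series \eqref{Phi} converges and satisfies \eqref{gevrey} with $k=0$ whenever $|\gamma|\le\epsilon$ and $\|\ub\|,\|\vb\|\le1$. Then (A2) holds with $n=\infty$ and $B=4e/\epsilon^2$.

Indeed, $\Phi_N(s\mathbf 1,t\mathbf 1)$ is a polynomial divisible by $st$ and bounded by $|\beta|^{-2}\epsilon^{-N}$ for $|s|,|t|\le1$. It is therefore bounded by $\epsilon^{-N}$ at $s=t=\pm\beta$. At these two points $|\tau|\le e$ for $|\gamma|=\epsilon/2$, and only single rows, respectively single columns, contribute to \eqref{tau}. Cauchy's estimate gives $|r_{\pm1}\cdots r_{\pm j}|\le e(2/\epsilon)^{j+1}$.
\end{remark}

\begin{remark}[The factorial is necessary]
For $G=H_q$ with $0\le q<1$, all $G_k\ge1$. For $0<\gamma\le\epsilon$, Lemma \ref{hurwitzbound} gives
\[
F_g(\gamma;\db,\db)\ge\gamma^{g+1}2^{-g}(g!)^2\ge\gamma^{g+1}8^{-g}(2g)! .
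\]
So this genus series diverges for every $\beta\ne0$. Letting $\beta\to0$ along the imaginary axis shows that the factor $(2k)!$ in \eqref{gevrey} can be improved at most by a factor exponential in $k$.
\end{remark}

\section{Matrix integral representation and its genus expansion}\label{MM}

Let $\Nor$ be the space of normal matrices $M=U\diag(\zeta_1,\dots,\zeta_n)U^\dagger$ with $U\in U(n)$ and $\zeta_i\in\mathcal C$. It carries the complex measure
\begin{equation}
d\mu_0(M)=\frac1{n!}\,\Delta(\zeta)^2\,dU\prod_{i=1}^n\frac{d\zeta_i}{2\pi i},\qquad\Delta(\zeta)=\prod_{i<j}(\zeta_i-\zeta_j),
\end{equation}
where $dU$ is the Haar probability measure. Let $X,\tilde X$ be invertible complex diagonal matrices. Write $X=e^Y$ and $\tilde X=e^{\tilde Y}$, where $Y,\tilde Y$ are diagonal and their entries $y_i,\tilde y_i$ have imaginary parts in $(-\pi,\pi]$. For any kernel $A$, define
\begin{align}
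\Zb_1&=\int_{\Nor}d\mu_0(M)\,\det A_1(M)\,e^{\tr YM},\\
\Zb_2&=\int_{U(n)}dV\int_{\Nor}d\mu_0(M)\,\det A(M)\,e^{\tr(Y+V\tilde YV^\dagger)M}.
\end{align}
Put
\begin{equation}
c_n=\prod_{i=1}^{n-1}i!,\qquad\kappa_n=\prod_{l=0}^{n-1}\rho_l,\qquad J(Y)=c_n\frac{\Delta(e^y)}{\Delta(y)} .
\end{equation}
The function $J$ extends continuously to coinciding $y_i$, and is nonzero by the choice of logarithms. The normalized integrals are
\begin{equation}
\Zh_1=\frac{\beta^{n(n-1)/2}\,\Zb_1}{\kappa_nJ(Y)},\qquad\Zh_2=\frac{\Zb_2}{\kappa_nJ(Y)J(\tilde Y)},
\end{equation}
and the corresponding free energies are
\begin{equation}
F_g^{(1)}=F_g(1;\beta[X],\db),\qquad F_g^{(2)}=F_g(1;\beta[X],\beta[\tilde X]).
\end{equation}

\begin{theorem}\label{main}
Let $n\ge1$ and $\beta\in\mathbb C\setminus\{0\}$, and let $(r_j)_{j>-n}$ satisfy \eqref{growth}.
\begin{enumerate}
\item[(i)] The integral $\Zb_1$ converges absolutely for all $X$, and $\Zb_2$ does so for $\sigma\|X\|\|\tilde X\|<1$. In these domains,
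\begin{equation}\label{identity}
\Zh_1=\tau_1(X),\qquad\Zh_2=\tau_2(X,\tilde X).
\end{equation}
\item[(ii)] Suppose also that $(r_j)$ is $B$-admissible for $(G,\beta)$. Put $L=\max(1,n|\beta|)$, let $a\in\{1,2\}$, and assume that
\begin{equation}\label{small}
L\|X\|\le\epsilon(B)\quad\text{if }a=1,\qquad L^2\|X\|\|\tilde X\|\le\epsilon(B)\quad\text{if }a=2 .
\end{equation}
Then $\Zh_a\ne0$, all the series $F_g^{(a)}$ converge, and for every $k\ge0$,
\begin{equation}\label{mainbound}
\Big|\beta^2\log\Zh_a-\sum_{g<k}\beta^{2g}F^{(a)}_g\Big|\le(2k)!\,(8B|\beta|)^{2k}.
\end{equation}
\item[(iii)] Let $r_j=H_q(j\beta)$, with $q$ complex and $|q|<1$. For almost every $\beta$, both identities \eqref{identity} hold for all $X,\tilde X$. If $|\beta|\le1$ and \eqref{Q} holds, the same is true, and (ii) applies with $B=B_q$. If $q$ is real, $\beta=\pm iw$ with $\Re(1/w)>1$, and \eqref{small} holds with $B=B_q$, then
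\begin{equation}\label{mainborel}
\Zh_a=\exp\Big(\frac1{\beta^2w}\int_0^\infty e^{-t/w}\,\mathcal B(t)\,dt\Big),
\end{equation}
where $\mathcal B$ is the analytic continuation of \eqref{Bt} with $F_g=F_g^{(a)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For fixed $U$ we have $\tr YM=\sum_j\zeta_j\sum_i|U_{ij}|^2y_i$. The coefficient of $\zeta_j$ is a convex combination of the $y_i$, so it is bounded and its real part is at most $\log\|X\|$. The same holds for $\tilde Y$, with $V^\dagger U$ in place of $U$.

If $\sigma\|X\|\|\tilde X\|<1$, the integrand of $\Zb_2$ therefore decays exponentially in each $\Re\zeta_j$, uniformly in $U$ and $V$. It does so both on $\mathcal C$ and on the cross-cuts of $\Sigma$ with $\Re\zeta_j\in\frac12+\mathbb Z$. For $\Zb_1$, the factor $1/\Gamma(1+\zeta)$ gives such decay for all $X$. Hence the integrals converge absolutely and equal the sums of their residues.

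The factor $\Delta(\zeta)^2$ removes the residues with two equal eigenvalues. By symmetry, the others may be ordered as $l_1>\dots>l_n\ge0$, which cancels $1/n!$. Write $l_i=\lambda_i+n-i$. The HCIZ formula \cite{HC,IZ} and the bialternant formula for Schur functions give
\[
\int_{U(n)}e^{\tr YU\diag(l)U^\dagger}dU=c_n\frac{\det(e^{y_il_j})}{\Delta(y)\Delta(l)}=\frac{J(Y)\,s_\lambda([X])}{\Delta(l)} .
\]
Since $U$ and $V^\dagger U$ are independent and Haar distributed, we obtain
\begin{align*}
\Zb_1&=J(Y)\sum_{\ell(\lambda)\le n}s_\lambda([X])\,\Delta(l)\prod_{i=1}^n\frac{\beta^{-l_i}\rho_{l_i}}{l_i!},\\
\Zb_2&=J(Y)J(\tilde Y)\sum_{\ell(\lambda)\le n}s_\lambda([X])\,s_\lambda([\tilde X])\prod_{i=1}^n\rho_{l_i}.
\end{align*}
Row $i$ of $\lambda$ contributes $\rho_{l_i}/\rho_{n-i}$ to $r_\lambda$, so $\prod_i\rho_{l_i}=\kappa_nr_\lambda$. Also $\Delta(l)/\prod_il_i!=s_\lambda(\db)$ and $\sum_il_i=|\lambda|+n(n-1)/2$. This proves \eqref{identity}.

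(ii) By (A2), $\sigma\le B<1/\epsilon(B)$, so part (i) applies. Extend $(r_j)$ to $\mathbb Z$ as in Remark \ref{extend}, which does not change $\tau_1$ or $\tau_2$. Both $\tau$ and $F_g$ are invariant under $(\gamma,u_k)\mapsto(c\gamma,c^{-k}u_k)$, and likewise for $\vb$. Put
\[
u_k=\frac{\beta\tr X^k}{(L\|X\|)^k},\qquad v_k=\frac{\beta\tr\tilde X^k}{(L\|\tilde X\|)^k}.
\]
Then $|u_k|,|v_k|\le n|\beta|/L^k\le1$, and
\[
\tau_1(X)=\tau(L\|X\|;\ub,\db),\qquad\tau_2(X,\tilde X)=\tau(L^2\|X\|\|\tilde X\|;\ub,\vb).
\]
The assertions now follow from Theorem \ref{expansion}.

(iii) The function $H_q$ has no zeros. Lemma \ref{quantum} gives $\sigma=0$ in the stated cases, and $B_q$-admissibility under \eqref{Q}. For \eqref{mainborel}, take $r_j=H_q(j\beta)$ for all $j\in\mathbb Z$ and apply Corollary \ref{borel} at the values of $\gamma,\ub,\vb$ just chosen.
\end{proof}

\begin{remark}[Earlier results]
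By Remark \ref{HRkernel}, the first identity in \eqref{identity} with the kernel \eqref{gammakernel} is the representation in \cite[Theorem 5.1]{HR}, up to normalization, a rescaling of $X$ and a scalar shift of $M$.

For $q=0$ and $\beta=-1/n$, the character expansions recalled in \cite{N1} give
\[
\tau_2(X,\tilde X)=\int_{U(n)}e^{n\tr XU\tilde XU^\dagger}dU,\qquad\tau_1(X)=\int_{U(n)}e^{n\tr(U^\dagger-XU)}dU .
\]
By Lemma \ref{quantum}(a), part (ii) thus contains the complex HCIZ and BGW expansions of \cite{N1}, with an independent proof and a remainder that is explicit and uniform in the order.
\end{remark}

\begin{remark}[Optimal truncation]
For $k=\lfloor1/(16B|\beta|)\rfloor$, the right side of \eqref{mainbound} is a product of $2k$ factors $8B|\beta|j\le1$, of which the first $k$ are at most $\frac12$. The error is then at most $2^{-k}$, which is exponentially small in $n$ when $n|\beta|$ is bounded. The radius $\epsilon(B)$ can be computed from the proof, but it is small, and we do not determine the largest zero-free domain.
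\end{remark}

\appendix
\section{Appendix: Proofs of Lemmas \ref{hurwitzbound}, \ref{quantum} and \ref{kernel}}\label{app}

\begin{proof}[Proof of Lemma \ref{hurwitzbound}]
Write $f\preceq f'$ for coefficientwise inequality of series, and let $\vec H_{g,N}$ be the number $H^{G}_g((1^N),(1^N))$ for $G=1/(1-z)$.

We first reduce to these numbers. By Definition \ref{defH}, $|H_g^G|\le H_g^{G^+}$ with $G^+=1/(1-Bz)$. The hook-content formula reads
\[
s_\lambda(\mathbf 1/\beta)=s_\lambda(\db/\beta)\prod_{(i,j)\in\lambda}\big(1+(j-i)\beta\big).
\]
Together with Theorem \ref{formal} at $\ub=\vb=\mathbf 1$, it gives
\[
\sum_{|\mu|=|\nu|=N}H_g^{G^+}(\mu,\nu)=H_g^{(1+z)^2G^+}\big((1^N),(1^N)\big).
\]
Now $(1+z)^2G^+\preceq1/(1-(B+2)z)\preceq1/(1-2Bz)$, and the tuples counted on the right have $2N-2+2g$ transpositions. Hence
\begin{equation}\label{reduce}
\sum_{|\mu|=|\nu|=N}|H_g^G(\mu,\nu)|\le(2B)^{2N+2g}\,\vec H_{g,N}.
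\end{equation}

Next we derive a recursion from the Toda equation, as is done for simple Hurwitz numbers in \cite{Ok}. Define rational functions $f_N(x)$ by
\[
\log\sum_\lambda y^{|\lambda|}s_\lambda(\db)^2\prod_{(i,j)\in\lambda}\frac1{x-(j-i)}=\sum_{N\ge1}f_N(x)\,y^N .
\]
Theorem \ref{formal}, with $\beta=1/x$ and $\gamma=y/x^3$, gives their expansions at infinity:
\begin{equation}\label{fN}
f_N(x)=\sum_{g\ge0}\vec H_{g,N}\,x^{2-3N-2g}.
\end{equation}
Let $Df(x)=f(x+1)+f(x-1)-2f(x)$. Apply Theorem \ref{toda} with $r_j=1/(x-j)$, $y=p_1p_1'$ and all other power sums zero. This yields
\begin{equation}\label{rec}
N^2f_N=\frac1x\,[y^{N-1}]\exp\Big(\sum_{j\ge1}y^jDf_j\Big).
\end{equation}

From now on $\preceq$ refers to series in $1/x$. For integers $k\ge1$,
\begin{equation}\label{Dx}
Dx^{-k}=2\sum_{i\ge1}\binom{k+2i-1}{2i}x^{-k-2i},
\end{equation}
so $D$ preserves $\preceq$. The coefficients of $(x-c)^{-k}$ are nonnegative and nondecreasing in $c\ge0$. Hence the formula $Df(x)=\int_{-1}^1(1-|t|)f''(x+t)\,dt$ gives
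\[
D(x-j)^{-k}\preceq k(k+1)(x-j-1)^{-k-2}\qquad(j\ge1).
\]

Let $b(y)=\sum_{N\ge1}b_Ny^N$ solve $b=ye^{9b}$. By Lagrange inversion, $b_N=(9N)^{N-1}/N!\le(9e)^N$. We claim that
\begin{equation}\label{major}
N^2f_N\preceq b_N(x-N)^{2-3N}.
\end{equation}
This holds for $f_1=1/x$. If it holds for all indices $j<N$, then for those indices
\[
Df_j\preceq\frac{(3j-2)(3j-1)}{j^2}\,b_j(x-j-1)^{-3j}\preceq9b_j(x-N)^{-3j}.
\]
Substituting in \eqref{rec} gives $N^2f_N\preceq(x-N)^{-1-3(N-1)}[y^{N-1}]e^{9b(y)}$, which is \eqref{major}. Comparison with \eqref{fN} now shows that
\[
\vec H_{g,N}\le(9e)^N\binom{3N-3+2g}{2g}N^{2g}\le(72e)^N(2N)^{2g}.
\]
With \eqref{reduce} and $288e<800$, this proves \eqref{Hbound}.

For the lower bound it suffices, by Definition \ref{defH}, to treat $\vec H_{g,g+1}$. By \eqref{rec}, $(g+1)^2f_{g+1}\succeq x^{-1}Df_g$. Keeping the term $i=2$ of \eqref{Dx} with $k=5g-4$ gives, for $g\ge1$,
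\[
(g+1)^2\,\vec H_{g,g+1}\ge2\binom{5g-1}4\vec H_{g-1,g}\ge2g^4\,\vec H_{g-1,g}.
\]
Thus $\vec H_{g,g+1}\ge\frac12g^2\vec H_{g-1,g}$. Since $\vec H_{0,1}=1$, the bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quantum}]
The coefficient $G_k$ is the $k$th complete symmetric function of $1,q,q^2,\dots$. Hence $|G_k|\le(1-|q|)^{-k}\le B_q^k$, which gives (A1).

For (A2), note that $r_j=\prod_a(1-j/a)^{-1}$, the product being over the poles $a=1/(\beta q^m)$. (There is only one pole if $q=0$.) Fix $k\ge1$ and put
\[
t=\frac{|a|}k,\qquad\theta(a)=-\frac1k\sum_{j=1}^k\log|1-j/a| .
\]
If $t\ge2$, then $|1-j/a|\ge1-1/t\ge e^{-2/t}$, so $\theta(a)\le2/t$. For any $t$, the $i$th nearest to $a$ of the integers $1,\dots,k$ is at distance at least $(i-1)/2$. Using \eqref{Q} for the nearest one, we get
\[
\prod_{j=1}^k|a-j|\ge e^{-|a|}\frac{(k-1)!}{2^{k-1}}\ge e^{-|a|}\Big(\frac k{4e}\Big)^k,
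\]
and so $\theta(a)\le t+\log(4et)\le5t$. The values of $t$ form a geometric progression of ratio $1/|q|$. Therefore the sum of $\theta(a)$ over any set of poles satisfying \eqref{Q} is at most
\begin{equation}\label{theta}
\sum_{t<2}5t+\sum_{t\ge2}\frac2t\le\frac{10}{1-|q|}+\frac1{1-|q|}=\log B_q .
\end{equation}
This gives $|r_1\cdots r_k|\le B_q^k$. Replacing $a$ by $-a$ gives $|r_{-1}\cdots r_{-k}|\le B_q^k$ for $k<n$.

In case (a) every pole satisfies $a\le-n$, and in case (b) it satisfies $|\Im a|\ge1$. In both cases $|a-j|\ge1$ for $j>-n$.

For (c), let $\mathcal E=\{s\ge0:\operatorname{dist}(s,\mathbb Z)<e^{-s}\}$ and $\mathcal E_q=\bigcup_{m\ge0}|q|^m\mathcal E$. Summing over unit intervals shows that $\mathcal E\cap[t,\infty)$ has measure at most $\sum_{i\ge0}2e^{-t-i}\le4e^{-t}$. This gives the bound for $\mathcal E_q$. If the pole $a=1/(\beta q^m)$ violates \eqref{Q}, then $|a|\in\mathcal E$, because $\big||a|-|j|\big|\le|a-j|$. So $1/|\beta|\in|q|^m\mathcal E$.

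Finally, suppose that no pole is a positive integer and that only finitely many poles violate \eqref{Q}. This holds under \eqref{Q}. It also holds for almost every $\beta$, by the Borel-Cantelli lemma applied to the sets $|q|^m\mathcal E$. Set aside the violating poles together with the pole $1/\beta$. Their joint contribution to $r_j$ tends to $0$ as $j\to\infty$. By \eqref{theta}, the other poles contribute at most $B_q^k$ to $|r_1\cdots r_k|$. Hence $|r_1\cdots r_k|^{1/k}\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
For $\sigma'>\sigma$ we have $|\rho_l|\le c\,\sigma'^{\,l}$ for some $c$. The series therefore converges locally uniformly off the nonnegative integers and has the stated residues. At a point of $\Sigma$ with real part $x$, at distance at least $\frac12$ from $\mathbb Z$, it is bounded by
\[
2ce^{1/4}\,\sigma'^{\,x}\sum_{l\in\mathbb Z}\sigma'^{\,l-x}e^{-(l-x)^2}.
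\]
The last sum is continuous and periodic in $x$, and hence bounded.

In \eqref{gammakernel}, Stirling's formula shows that the $m$th factor of $\Pi$ is $1+O(1/\alpha_m)$, locally uniformly in $\zeta$. So $\Pi$ is entire. It satisfies
\[
\Pi(0)=1,\qquad\Pi(\zeta)=H_q\big(\beta(\zeta-n)\big)\,\Pi(\zeta-1),
\]
and therefore $\Pi(l)=\rho_l$. For $\Re\zeta\ge n$ we have $|H_q(\beta(\zeta-n))|\le\big(1+|\beta|(\Re\zeta-n)\big)^{-1}$. By the recursion, $\Pi$ decays faster than any exponential in $\Sigma$. The remaining factor $\pi e^{i\pi\zeta}/\sin\pi\zeta$ has period $1$, and its only poles are simple ones at the integers, with residue $1$. This proves both kernel properties, with $\sigma=0$.
\end{proof}

\end{document}
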